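\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbf{R}}
\newcommand\bE{\mathbf{E}}
\newcommand\bP{\mathbf{P}}
\newcommand\bF{\mathbf{F}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\eps{\varepsilon}
\newcommand\tr{\operatorname{tr}}
\newcommand\cadlag{c\`adl\`ag}
\renewcommand\labelenumi{(\arabic{enumi})}

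\title{On the Characterization of Linear Stochastic Integro-Differential Equations by Their Classical Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every order-preserving linear random evolution on a compact manifold with stationary independent increments and \cadlag{} trajectories in $C^2$ solves a degenerate parabolic stochastic integro-differential equation, of which it is the unique strong solution. No generator, semimartingale property, moment bound or invertibility is assumed. The Wiener and Poisson noises are constructed from the evolution. The Wiener noise necessarily acts by first-order differential operators, stochastic parabolicity necessarily holds, and systems preserving an indecomposable cone have scalar principal parts. For scalar equations we also prove the converse. The exponent two is sharp.
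\end{abstract}

\tableofcontents

\section{Introduction}

Fix a complete probability space $(\Omega,\cF,\bP)$ and a compact Riemannian manifold $M$ without boundary, not necessarily connected. Let $V=\bR^m$ be ordered by a closed convex cone $V_+$ that has an interior point and contains no line. The main case is $m=1$, $V_+=[0,\infty)$. Denote by $\cK$ the set of order-preserving linear operators on $C(M;V)$. We study families of random elements $S_{s,t}$, $0\le s\le t$, of $\cK$ that have stationary independent increments and satisfy
\begin{equation}\label{eq:flow}
S_{s,s}=I,\qquad S_{r,t}=S_{s,t}S_{r,s}\quad\bP\text{-a.s.},\qquad r\le s\le t .
\end{equation}
Thus $u_t=S_{s,t}f$ is the state of a linear system that obeys a comparison principle and evolves in an environment without memory.

The usual source of such families is an equation. Let $w^\varrho$, $\varrho\ge1$, be independent Wiener processes. Let $p(dt,dQ)$ be a Poisson random measure on $\bR_+\times\cK$ with intensity $\pi(dQ)dt$, and set $q=p-\pi\,dt$. Split $\cK$ into $D=\{\|Q\|\le2\}$ and $E=\{\|Q\|>2\}$. The equation is
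\begin{align}\label{eq:SIDE}
du_t&=\big((\cL^1+\cL^2)u_t+b^i\nabla_iu_t+cu_t\big)dt+\cN^\varrho u_t\,dw^\varrho_t\notag\\
&\quad+\int_{\cK}(Qu_{t-}-u_{t-})\,[\mathbf 1_D(Q)q(dt,dQ)+\mathbf 1_E(Q)p(dt,dQ)],
\end{align}
where, for $k\in\{1,2\}$,
\begin{align*}
\cL^kf(x)&=\tfrac12a^{k;ij}(x)\nabla_{ij}f(x)+\int_{M\setminus\{x\}}\nu^k(x,dy)\big(f(y)-f(x)-\theta^i(x,y)\nabla_if(x)\big),\\
\cN^\varrho f(x)&=\sigma^{i\varrho}(x)\nabla_if(x)+\upsilon^\varrho(x)f(x),\\
a^{1;ij}&=\sigma^{i\varrho}\sigma^{j\varrho},\qquad \nu^1(x,dy)=\int_DQ(x,dy)\pi(dQ).
\end{align*}
Repeated indices $i,j,\varrho$ are summed, $Q(x,dy)$ is the kernel of $Q$, and $\theta(x,y)$ plays the role of a truncation of $y-x$. The coefficients $\sigma^{i\varrho}$ and $a^{2;ij}$ are scalars, while $b^i$, $c$, $\upsilon^\varrho$ and $\nu^k$ are matrix-valued. The operator $\cL^1$ is fixed by the noise. \emph{Stochastic parabolicity} is the requirement that $a^2$ and $\nu^2$ be non-negative.

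Equations of this form describe the unnormalized filter of a jump diffusion and transport in random media, and their solvability has been studied extensively. Leahy and Mikulevi\v{c}ius \cite{LM14} construct classical solutions in Euclidean space from inverse stochastic flows, for adapted coefficients and jumps $Qf(x)=(I+\rho(x,z))f(x+H(x,z))$. For the Sobolev theory, which goes back to Krylov and Rozovskii, see \cite{GGK15,GW21} and their references. Comparison principles are proved in \cite{Kr07,DG14,LM14}. All these works postulate the form of the equation. This leaves the inverse problem: \emph{is there any order-preserving evolution with classical solutions that such equations do not describe?}

Answers are known in several special cases. Hunt \cite{Hu56} treated convolution semigroups on Lie groups. Priestley \cite{Pr73} showed that a non-random Markov semigroup that is strongly continuous on $C^2(M)$ has an integro-differential generator, of the type described by Courr\`ege \cite{Co65}. If $S_{s,t}$ is composition with a random diffeomorphism, a stochastic differential equation was derived by Baxendale \cite{Ba84} for continuous flows, and by Fujiwara and Kunita \cite{FK85} for flows with jumps under moment conditions. The closest stochastic result is that of Le Jan and Raimond \cite{LR04}. They derive an equation driven by Wiener processes for flows of Markov kernels, assuming that the one- and two-point generators are diffusion operators. In their setting the flow need not be a function of the driving noise. In fact there are flows of kernels whose noise has no Wiener or Poisson part at all \cite{LR02,Ts04}.

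In this paper we solve the inverse problem on compact manifolds. We assume only that $t\mapsto S_{0,t}f$ is a.s.\ \cadlag{} in $C^2$ for smooth $f$. We then show that $S$ solves \eqref{eq:SIDE}, that the equation is stochastically parabolic and has at most one classical solution, and that its noise generates $S$. For $m=1$ we prove the converse. In the smooth, continuous and local case this becomes a necessary and sufficient condition on the coefficients.

The hypothesis gives no moment of $|S_{0,t}f|_{C^2}$. Hence the mean semigroup is not known to act on $C^2$, and \cite{Pr73} does not apply. We get around this by averaging trajectories up to a stopping time. The rest of that step is Hunt's argument, phrased as an inequality of Korovkin type. We then obtain the noise as the limit of the sums $\sum_k(S_{t_k,t_{k+1}}-I)$, an idea used in \cite{Sk84,FK85,LR04}. The form of the coefficients comes from the fact that some of these limits are subordinators. Our result on principal parts has deterministic predecessors in \cite{KM12,AES25}.

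Section \ref{s:outline} contains the notation and the statements, and Section \ref{s:proofs} the proofs. Facts about jumps, moments and cones are collected in Section \ref{s:app}.

\section{Outline of main results}\label{s:outline}

Fix an interior point $e$ of $V_+$ and set $|v|=\inf\{\lambda:-\lambda e\le v\le\lambda e\}$. This norm is equivalent to the Euclidean norm $(\tr v\otimes v)^{1/2}$. We identify vectors with constant functions and write $V_+^*$ for the dual cone. The norm of $C^k=C^k(M;V)$ is $|f|_k=\sum_{j\le k}\sup|\nabla^jf|$, and indices $i,j$ refer to an orthonormal frame. The letter $N$ stands for constants that may change from line to line.

A matrix is called \emph{positive} if it preserves $V_+$. Each $Q\in\cK$ has a kernel $Q(x,dy)$ with positive values, and its norm on $C^0$ is $\|Q\|=|Qe|_0$. With the strong operator topology $\cK$ is a Polish space, on which the norm, the product and the map $(Q,f)\mapsto Qf$ are continuous.

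Let $\theta(x,y)\in T_xM$ be smooth and equal to $\exp_x^{-1}y$ near the diagonal. Let $\gamma(x,y)$ be smooth, positive off the diagonal, and equal to the squared distance near it. By Taylor's formula,
\begin{equation}\label{eq:taylor}
R_xf(y):=f(y)-f(x)-\theta^i(x,y)\nabla_if(x)\quad\text{satisfies}\quad|R_xf(y)|\le N|f|_2\gamma(x,y).
\end{equation}

The cone is \emph{indecomposable} if there is no non-trivial splitting $V=V_1\oplus V_2$ with $V_+=(V_+\cap V_1)+(V_+\cap V_2)$. Examples are the half-line, the Lorentz cones with $m\ge3$, and the cones of non-negative definite matrices. An evolution preserving an orthant is a scalar evolution on $m$ copies of $M$, so it is covered as well.

\begin{definition}
A \emph{positive evolution} is a family of $\cK$-valued random variables satisfying \eqref{eq:flow}, such that the $S_{s,t}$ for non-overlapping intervals are independent and the law of $S_{s,t}$ depends only on $t-s$. It is \emph{classical} if for each $f\in C^\infty$ the process $S_{0,t}f$, $t\ge0$, has a modification that is \cadlag{} in $C^2$.
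\end{definition}

We write $\cF_{s,t}$ for the completed sigma-algebra generated by $S_{s',t'}$, $s\le s'\le t'\le t$. We set $\cF_t=\bigcap_{t'>t}\cF_{0,t'}$ and $\bF=(\cF_t)_{t\ge0}$. The following condition describes the equations that occur.

\begin{assumption}\label{asm}
The coefficients of \eqref{eq:SIDE} are non-random Borel functions of $x$, and:
\begin{enumerate}
\item $\pi$ is a sigma-finite measure on $\cK\setminus\{I\}$ with $\pi(E)<\infty$;
\item $a^2(x)$ is non-negative definite, and the values of $\nu^2(x,\cdot)$ are positive matrices;
\item $a^2,b,c$ and the $\ell_2$-norms of $\sigma,\upsilon$ are bounded, and for each $v\in V$,
\[
\sup_x\Big(\Big|\int\gamma(x,y)(\nu^1+\nu^2)(x,dy)e\Big|+\int_D|Qv(x)-v|^2\pi(dQ)\Big)<\infty .
\]
\end{enumerate}
\end{assumption}

By the Cauchy--Schwarz inequality, this implies $\int_D|Qf(x)-f(x)|^2\pi(dQ)\le N|f|_2^2$. We abbreviate $\cL=\cL^1+\cL^2+b^i\nabla_i+c$.

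Suppose that $w^\varrho$ and $p$ are Wiener processes and a Poisson measure with respect to some filtration. A \emph{classical solution} of \eqref{eq:SIDE} on $[s,\infty)$ is an adapted process $u$, \cadlag{} in $C^2$, such that for each $x$ the integrated equation holds a.s.\ for all $t\ge s$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $V_+$ be indecomposable and let $S$ be a classical positive evolution. Then there are at most countably many independent $\bF$-Wiener processes $w^\varrho$, an $\bF$-Poisson measure $p$ independent of them, and coefficients satisfying Assumption \ref{asm}, with the following properties.
\begin{enumerate}
\item For all $s\ge0$ and $f\in C^\infty$, $u_t=S_{s,t}f$ is a classical solution of \eqref{eq:SIDE} on $[s,\infty)$.
\item On any filtered probability space, two classical solutions of \eqref{eq:SIDE} with the same initial value coincide.
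\item For all $s<t$, $\cF_{s,t}$ is generated by the increments of $w$ and $p$ on $(s,t]$ and the null sets. The coefficients and $\pi$ determine the law of $S$.
\end{enumerate}
Moreover, $\sigma,\upsilon,b,c$ are continuous and $\cL$ is bounded from $C^2$ to $C^0$.
\end{theorem}

For scalar equations no further restriction is hidden in the theorem. The converse needs no regularity of the coefficients.

\begin{theorem}\label{thm:converse}
Let $m=1$, $V_+=[0,\infty)$, $e=1$, and let Assumption \ref{asm} hold.
\begin{enumerate}
\item A classical solution of \eqref{eq:SIDE} with non-negative initial value is non-negative. In particular, classical solutions are unique.
\item If \eqref{eq:SIDE} has a classical solution for each initial value in $C^\infty$, then its solution operators form a classical positive evolution.
\end{enumerate}
\end{theorem}

Thus the scalar classical positive evolutions are exactly the solution operators of the classically solvable equations \eqref{eq:SIDE}. Without jumps and non-local terms, solvability in $C^\infty$ can be read off the coefficients.

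\begin{corollary}\label{cor:smooth}
In the scalar case, the following are equivalent for a family $S$.
\begin{enumerate}
\item $S$ is a positive evolution. For each $f\in C^\infty$, the process $S_{0,t}f$ has a modification that is continuous in $C^\infty$, and $\bE S_{0,t}f(x)=o(t)$ as $t\to0$ if $f$ vanishes near $x$.
\item $S$ is the family of solution operators of an equation
\begin{equation}\label{eq:SPDE}
du_t=\big(\tfrac12a^{ij}\nabla_{ij}u_t+b^i\nabla_iu_t+cu_t\big)dt+\big(\sigma^{i\varrho}\nabla_iu_t+\upsilon^\varrho u_t\big)dw_t^\varrho
\end{equation}
with smooth $a,b,c$, smooth $\ell_2$-valued $\sigma,\upsilon$, and $(a^{ij})\ge(\sigma^{i\varrho}\sigma^{j\varrho})$.
\end{enumerate}
\end{corollary}

The expectation in (1) is automatically finite, as the proof shows.

\begin{remark}\label{rem:sharp}
Theorem \ref{thm:main} fails if the trajectories are only required to be continuous in $C^\beta$ for every $\beta<2$. Let $\psi$ be a circle diffeomorphism whose derivative is H\"older continuous of every order below one and has unbounded variation on every arc. Set
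\[
S_{s,t}f(x)=f\big(\psi(\psi^{-1}(x)+w_t-w_s)\big).
\]
This positive evolution has the stated regularity. For non-constant smooth $f$, the function $f\circ\psi$ is not locally a difference of convex functions. By \cite{CJPS80}, $S_{0,t}f(x)$ is then not a semimartingale.
\end{remark}

\begin{remark}
A system from \cite{LM14} need not preserve a cone. Without free terms, however, its solution is a conditional expectation of $\Psi\varphi$ along the inverse flow, where $\Psi$ is a random matrix. Replace $\Psi\varphi$ by $\bar\Psi U\bar\Psi^*$, where $\bar\Psi=\operatorname{diag}(1,\Psi)$ and $U$ is a field of symmetric matrices. This exhibits the system as a block of one that preserves non-negative definiteness.
\end{remark}

In Remark \ref{rem:sharp} there is no equation, but the evolution is still generated by a Wiener process. For Markov kernels, one derivative always suffices for a conclusion of this kind.

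\begin{theorem}\label{thm:C1}
Let $S$ be a scalar positive evolution with $S_{s,t}1=1$. Suppose that for each $f\in C^\infty$, $S_{0,t}f$ has a modification that is \cadlag{} in $C^1$. Then the sigma-algebras $\cF_{s,t}$ are generated by the increments of at most countably many real L\'evy processes.
\end{theorem}

We do not treat non-compact $M$ or dependent increments, so our coefficients are non-random. For non-local equations we give no criterion for solvability in terms of the coefficients. Sufficient conditions can be found in \cite{LM14,GW21}.

\section{Proof of main theorems}\label{s:proofs}

Theorem \ref{thm:main} is proved in Sections \ref{s:mean}--\ref{s:unique}. We kill the evolution at its large jumps and differentiate its first two moments. Next we construct the noise and identify the coefficients. Then we restore the large jumps and prove uniqueness. The other results are proved in Sections \ref{s:max}--\ref{s:C1}.

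We begin with some preliminaries. Apply the hypothesis to a countable dense set of smooth functions containing $e$. This shows that for each $s$, the process $S_{s,\cdot}$ has a \cadlag{} modification in $\cK$, which we always use. The identity
\[
S_{s,t}f-S_{s',t}f=S_{s',t}(S_{s,s'}f-f),\qquad s\le s'\le t,
\]
and stationarity show that $S_{s,t}$ is continuous in probability in $s$. It is also continuous in probability in $t$, by \eqref{eq:flow}. Consequently $\cF_t$ is independent of all increments after time $t$.

By Lemma \ref{lem:jumps}, a.s.\ the limit $Q_r=\lim S_{s,t}$ exists for all $r>0$, where $s<r\le t$, $s$ is dyadic, and $s,t\to r$. The points $(r,Q_r)$ with $Q_r\ne I$ form an $\bF$-Poisson measure $p$ with $\pi(E)<\infty$. We call the jumps in $E$ \emph{large}, and set
\[
\tilde S_{s,t}=\mathbf 1_{\{p((s,t]\times E)=0\}}S_{s,t},\qquad \tilde Q=\mathbf 1_D(Q)Q .
\]
Then $\tilde S$ is a classical positive evolution with jumps $\tilde Q_r$. By Lemma \ref{lem:moments},
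\begin{equation}\label{eq:moments}
\bE\sup_{t\le T}\|\tilde S_{0,t}\|^n<\infty\qquad\text{for all }n,T.
\end{equation}

\subsection{Differentiating the mean semigroups}\label{s:mean}

In the next two statements the manifold and the cone are arbitrary. We let $\bar S$ be a positive evolution that is \cadlag{} in $\cK$ and satisfies \eqref{eq:moments}. Then $P_tf=\bE\bar S_{0,t}f$ is a strongly continuous semigroup of positive operators on $C^0$. Denote its generator by $A$, and set $A_h=(P_h-I)/h$.

\begin{lemma}\label{lem:average}
Suppose that $u_t=\bar S_{0,t}f$ is \cadlag{} in $C^k$. For $\eps>0$, let
\[
\tau=1\wedge\inf\{t:|u_t-f|_k>\eps\},\qquad g=\frac1{\bE\tau}\,\bE\int_0^\tau u_t\,dt .
\]
Then $g\in C^k\cap\operatorname{Dom}A$, $|g-f|_k\le\eps$, and $Ag=(\bE u_\tau-f)/\bE\tau$.
\end{lemma}

\begin{proof}
By right continuity, $\tau>0$ a.s. Thus $g$ is an average of elements of the closed $\eps$-ball about $f$ in $C^k$. Since $\bar S_{t,t+h}$ is independent of $\mathbf 1_{\{t<\tau\}}u_t$,
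\[
(\bE\tau)(P_hg-g)=\bE\int_0^\tau(u_{t+h}-u_t)dt=\bE\int_\tau^{\tau+h}u_t\,dt-\bE\int_0^hu_t\,dt .
\]
Divide by $h$ and let $h\to0$, using right continuity and \eqref{eq:moments}.
\end{proof}

\begin{proposition}\label{prop:gen}
Suppose that $\bar S_{0,\cdot}f$ is \cadlag{} in $C^2$ for all $f$ in a dense subset of $C^2$. Then $C^2\subset\operatorname{Dom}A$, and $|A_hf|_0\le N|f|_2$ for all $h\le1$ and $f\in C^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:average}, $C^2\cap\operatorname{Dom}A$ is dense in $C^2$. Take the compact set $\cG$ and the constant $N_0$ of Lemma \ref{lem:korovkin}. Cover $\cG$ by finitely many $C^2$-balls of radius $1/(2N_0)$ with centers $g_l\in C^2\cap\operatorname{Dom}A$. The norm $n_h$ of $A_h:C^2\to C^0$ is finite, and Lemma \ref{lem:korovkin} applied to $P_h$ gives
\[
n_h\le N_0\sup_{g\in\cG}|A_hg|_0\le N_0\max_l|A_hg_l|_0+\tfrac12n_h .
\]
Hence $\sup_{h\le1}n_h<\infty$. Since $A_hf$ converges for a dense set of $f\in C^2$, it converges for all $f\in C^2$.
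\end{proof}

From now on $P_t$, $A$ and $A_h$ refer to $\tilde S$. We also apply the proposition to $\tilde S\otimes\tilde S$, which acts on $C(M^2;V\otimes V)$ by the product kernel. It preserves the convex cone generated by $\{v\otimes v':v,v'\in V_+\}$. This cone is closed, contains no line, and has $e\otimes e$ as an interior point. We have $\|Q\otimes Q\|\le\|Q\|^2$, and sums of products $f(x)\otimes g(y)$ of smooth functions are dense in $C^2(M^2;V\otimes V)$. So the proposition applies. Denote the resulting semigroup and generator by $P^{(2)}_t$ and $A^{(2)}$.

For $f,g\in C^2$ it follows that
\[
\Gamma_h(f,g):=h^{-1}\bE\big[(\tilde S_{0,h}f-f)\otimes(\tilde S_{0,h}g-g)\big]
\]
converges uniformly on $M^2$, as $h\to0$, to
\begin{equation}\label{eq:Gamma}
\Gamma(f,g)=A^{(2)}(f\otimes g)-Af\otimes g-f\otimes Ag .
\end{equation}
Furthermore, for $h\le1$ and $x\in M$,
\begin{equation}\label{eq:step}
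|\bE(\tilde S_{0,h}f-f)(x)|\le Nh|f|_2,\qquad\bE|(\tilde S_{0,h}f-f)(x)|^2\le Nh|f|_2^2 .
\end{equation}

\subsection{Construction of the noise}

Below, $h$ and $H$ range over $\{2^{-n}:n\ge0\}$. Set $\Delta_k^h=\tilde S_{kh,(k+1)h}-I$. For multiples $t$ of $h$, set
\[
Z^h_t(f,x)=\sum_{0\le k<t/h}\Delta^h_kf(x).
\]

\begin{lemma}\label{lem:Z}
For $f\in C^2$ and $x\in M$ there is a square-integrable $\bF$-L\'evy process $Z(f,x)$ such that, for each $T$,
\begin{equation}\label{eq:Zconv}
\lim_{h\to0}\bE\max_{kh\le T}|Z^h_{kh}(f,x)-Z_{kh}(f,x)|^2=0 .
\end{equation}
Its increments on $(s,t]$ are $\cF_{s,t}$-measurable, its mean is $tAf(x)$, and its jumps are $(\tilde Q_r-I)f(x)$. The covariance of $Z_t(f,x)$ and $Z_t(g,y)$ is $t\Gamma(f,g)(x,y)$.
\end{lemma}

\begin{proof}
For $h<H$, telescoping gives
\[
X:=Z^H_H(f,x)-Z^h_H(f,x)=\sum_{k<H/h}(\tilde S_{(k+1)h,H}-I)\Delta^h_kf(x).
\]
Write $\Delta_k^hf=hA_hf+\delta_k$ with $\bE\delta_k=0$, and split $X=X'+X''$ accordingly. Below, $o(1)$ refers to $H\to0$ and is uniform in $h<H$.

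The functions $A_hf$ form a relatively compact subset of $C^0$. By \eqref{eq:moments}, $\bE|(\tilde S_{0,t}-I)g|_0^2\to0$ as $t\to0$, uniformly for $g$ in compact sets. Hence $\bE|X'|^2=o(1)H^2$.

The terms of $X''$ are centered and orthogonal, since $\delta_k$ is independent of $\cF_{(k+1)h,H}$. The second moment matrix of the $k$-th term is $h(B_tG_h)(x,x)$, where $t=H-(k+1)h$ and
\[
B_t=\bE\big[(\tilde S_{0,t}-I)\otimes(\tilde S_{0,t}-I)\big],\qquad G_h=\Gamma_h(f,f)-hA_hf\otimes A_hf .
\]
The operators $B_t$, $t\le1$, are uniformly bounded, and they tend to zero on products as $t\to0$. Hence they tend to zero uniformly on the relatively compact set $\{G_h\}$. Therefore $\bE|X''|^2=o(1)H$.

We have shown that $|\bE X|+\bE|X|^2=o(1)H$. On the multiples of $H$, the difference $Z^H-Z^h$ is a random walk with steps distributed as $X$. By Doob's inequality, its maximum up to time $T$ is $o(1)$ in $L^2$. This defines $Z$ at dyadic times and proves \eqref{eq:Zconv}. The mean and covariance are the limits of those of $Z^h$. The process extends to all times by $L^2$-continuity, and we take its \cadlag{} modification.

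Along a subsequence, the maximum in \eqref{eq:Zconv} tends to zero a.s. Compare the increments of $Z^h$ and $Z$ over the grid interval $(s,t]$ containing $r$. They tend to $(\tilde Q_r-I)f(x)$ and to $Z_r-Z_{r-}$, respectively. This identifies the jumps.
\end{proof}

Let $W(f,x)$ be the continuous martingale part of $Z(f,x)$. By the lemma,
\begin{equation}\label{eq:LevyIto}
Z_t(f,x)=tAf(x)+W_t(f,x)+\int_0^t\!\!\int_\cK(\tilde Q-I)f(x)\,q(ds,dQ).
\end{equation}
The brackets of the processes $W(f,x)$ are non-random and linear in $t$, so these are jointly Gaussian $\bF$-Brownian motions. The map $(f,x)\mapsto Z_1(f,x)$ is continuous into $L^2$, by \eqref{eq:step} and the continuity of $Af$ and $\Gamma(f,f)$. The same is then true of $W_1(f,x)$. Hence the components of the $W_1(f,x)$ span a separable space.

Choose an orthonormal basis of this space. Each basis vector is a limit of linear combinations of these components, and the same combinations at time $t$ define $w_t^\varrho$. We obtain independent $\bF$-Wiener processes, which are independent of the $\bF$-Poisson measure $p$. Moreover,
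\[
W_t(f,x)=\cN^\varrho f(x)\,w^\varrho_t
\]
for a bounded linear operator $\cN:C^2\to C(M;\ell_2(V))$. Computing covariances in \eqref{eq:LevyIto}, we get
\begin{equation}\label{eq:Gamma2}
\Gamma(f,g)(x,y)=\cN^\varrho f(x)\otimes\cN^\varrho g(y)+\int_\cK(\tilde Q-I)f(x)\otimes(\tilde Q-I)g(y)\,\pi(dQ).
\end{equation}

\subsection{The form of the coefficients}

\begin{proposition}\label{prop:form}
The operators $\cN$ and $\cL:=A+\pi(E)I$ have the form displayed in \eqref{eq:SIDE}. Assumption \ref{asm} holds, and $\sigma,\upsilon,b,c$ are continuous.
\end{proposition}

\begin{proof}
\emph{Step 1: matrix coefficients.} Fix $x$. Let $g\in C^2$ satisfy $g\ge0$ and $g(x)=0$. Then $\Delta_k^hg(x)\in V_+$, so $\xi Z(g,x)$ is a subordinator for each $\xi\in V_+^*$. A subordinator has no Gaussian part and dominates the sum of its jumps. Therefore
\begin{equation}\label{eq:sub}
\cN g(x)=0,\qquad 0\le\int_DQg(x)\pi(dQ)\le Ag(x).
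\end{equation}
Let $J_x=\{f\in C^2:f(x)=0,\ \nabla f(x)=0\}$. By \eqref{eq:taylor}, each $f\in J_x$ is a difference of two such functions $g$. Thus $\cN R_xf(x)=0$ for all $f\in C^2$, that is,
\[
\cN^\varrho f(x)=\Sigma^{i\varrho}(x)\nabla_if(x)+\upsilon^\varrho(x)f(x)
\]
for some matrices $\Sigma^{i\varrho}$ and $\upsilon^\varrho$.

By \eqref{eq:sub}, the map $\Lambda f=Af(x)-\int_DQf(x)\pi(dQ)$ is well defined and order-preserving on $J_x$. Apply Lemma \ref{lem:courrege} to $\phi\mapsto\xi\Lambda(\phi v)$ for $\xi\in V_+^*$ and $v\in V_+$. The representation in that lemma is unique, hence bilinear in $(\xi,v)$. We obtain
\begin{equation}\label{eq:AJ}
Af(x)=\tfrac12\mathfrak a^{ij}\nabla_{ij}f(x)+\int(\nu^1+\nu^2)(x,dy)f(y),\qquad f\in J_x .
\end{equation}
Here $\nu^2$ has positive values, $\mathfrak a^{ij}=\mathfrak a^{ji}$, and $\mathfrak a_\eta:=\mathfrak a^{ij}\eta_i\eta_j$ is a positive matrix for each $\eta\in T_xM$.

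Now set $c(x)v=\cL v(x)$ and $b^i(x)v=\cL(\theta^i(x,\cdot)v)(x)$. Applying \eqref{eq:AJ} to $R_xf$ gives the required form of $\cL$, with $\mathfrak a$ in place of $a^1+a^2$. The formulas for $b,c$, and the analogous ones for $\Sigma,\upsilon$, show that these coefficients are continuous. Applying \eqref{eq:AJ} to $\phi(x,\cdot)v$, with $\phi$ smooth on $M^2$, shows that $\nu^2$ and $\mathfrak a$ are Borel in $x$. The bounds in Assumption \ref{asm} follow from \eqref{eq:AJ} with $f=\gamma(x,\cdot)e$ and from \eqref{eq:Gamma2} with $f=g=v$.

\emph{Step 2: an inequality.} Fix $\eta$, and let $\ell=\eta_i\theta^i(x,\cdot)$ and $\Sigma_\eta^\varrho=\eta_i\Sigma^{i\varrho}(x)$. Set $\phi_n=\chi_n\ell$, where the smooth cut-offs $0\le\chi_n\le1$ equal one near $x$ and have supports shrinking to $x$. For $z\in V$ we have
\[
\cN^\varrho(\phi_nz)(x)=\Sigma^\varrho_\eta z,\qquad\lim_{n\to\infty}A(\phi_n^2z)(x)=\mathfrak a_\eta z .
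\]
Let $\xi\in V_+^*$ and $-\bar z\le z\le\bar z$. For $Q\in\cK$, the Cauchy--Schwarz inequality for the measure $\xi Q(x,dy)\bar z$ gives
\[
\big(\xi Q(\phi_nz)(x)\big)^2\le\xi Q(\phi_n^2\bar z)(x)\cdot\big(\xi\bar z+\xi(Q-I)\bar z(x)\big).
\]
Put $Q=\tilde S_{0,h}$, take expectations, divide by $h$, and let $h\to0$. By \eqref{eq:Gamma2},
\[
\sum_\varrho(\xi\Sigma^\varrho_\eta z)^2\le(\xi\bar z)\,\xi A(\phi_n^2\bar z)(x)+\int_D\xi Q(\phi_n^2\bar z)(x)\cdot\xi(Q-I)\bar z(x)\,\pi(dQ).
\]
The first factor of the integrand tends to zero as $n\to\infty$ and is at most $\xi Q(\ell^2\bar z)(x)$. This bound and the second factor both lie in $L^2(D,\pi)$. By dominated convergence,
\begin{equation}\label{eq:parab}
\sum_\varrho(\xi\Sigma^\varrho_\eta z)^2\le(\xi\bar z)(\xi\mathfrak a_\eta\bar z).
\end{equation}

\emph{Step 3: scalar principal parts.} If $v\in V_+$ and $\xi v=0$, then
\[
0\le\xi A_h(\phi_n^2v)(x)\le(\sup\phi_n^2)\,\xi A_hv(x).
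\]
Letting $h\to0$ and then $n\to\infty$, we find $\xi\mathfrak a_\eta v=0$.

Let $\xi$ be an exposed point of the compact convex set $\Xi=\{\xi'\in V_+^*:\xi'e=1\}$. This means that for some $v\in V_+$, $\xi$ is the only point of $\Xi$ that vanishes at $v$. Let $\xi z=0$ and $\eps>0$. We have $|\xi'z|\le\eps$ for $\xi'$ near $\xi$, and $\xi'v$ is bounded away from zero on the rest of $\Xi$. Hence $-\bar z\le z\le\bar z$ for $\bar z=\eps e+N_\eps v$ with $N_\eps$ large. Therefore
\[
|\xi\mathfrak a_\eta z|\le\xi\mathfrak a_\eta\bar z=\eps\,\xi\mathfrak a_\eta e,\qquad\sum_\varrho(\xi\Sigma_\eta^\varrho z)^2\le\eps^2\,\xi\mathfrak a_\eta e .
\]
As $\eps$ is arbitrary, $\xi$ is a left eigenvector of $\mathfrak a_\eta$ and of each $\Sigma^\varrho_\eta$. By Lemma \ref{lem:cone} and polarization, $\mathfrak a^{ij}=a^{ij}I$ and $\Sigma^{i\varrho}=\sigma^{i\varrho}I$ with scalars $a^{ij}$ and $\sigma^{i\varrho}$. Finally, \eqref{eq:parab} with $z=\bar z=e$ shows that $a^2:=a-a^1$ is non-negative definite.
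\end{proof}

\subsection{Deriving the equation and interlacing the large jumps}

Fix $x$. For an adapted process $v$ that is \cadlag{} in $C^2$, set
\[
\cI_t(v)=\int_0^tAv_r(x)dr+\int_0^t\cN^\varrho v_r(x)dw_r^\varrho+\int_0^t\!\!\int_\cK(\tilde Q-I)v_{r-}(x)q(dr,dQ).
\]

\begin{lemma}\label{lem:riemann}
For dyadic $t$, the sums $\cI_t^h(v)=\sum_{k<t/h}\Delta^h_kv_{kh}(x)$ converge to $\cI_t(v)$ in probability.
\end{lemma}

\begin{proof}
Replacing $v$ by its radial projection onto a large ball of $C^2$ changes both sides only on an event of small probability. So let $v$ be bounded. By independence and \eqref{eq:step},
\[
\bE|\cI^h_t(v)|^2\le Nh\sum_{k<t/h}\bE|v_{kh}|_2^2,\qquad\bE|\cI_t(v)|^2\le N\bE\int_0^t|v_r|_2^2dr .
\]
Let $v^H_r=v_{H\lfloor r/H\rfloor}$. Applied to $v-v^H$, both bounds tend to zero as $h\to0$ and then $H\to0$, since bounded \cadlag{} paths are Riemann integrable. It therefore suffices to treat $v^H$. By the same bounds and the separability of $C^2$, we may assume that each $v_{jH}$ takes finitely many values. The claim then follows from \eqref{eq:Zconv} and \eqref{eq:LevyIto}.
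\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Let $u_t=S_{s,t\vee s}f$. Denote by $Y_t$, $t\ge s$, the difference of the two sides of the integrated equation \eqref{eq:SIDE} at $x$. Take dyadic $s'<t'$ with $s'>s$, and work on the event that $(s',t']$ contains no large jump. There, for small $h$,
\[
u_{t'}(x)-u_{s'}(x)=\cI^h_{t'}(u)-\cI^h_{s'}(u).
\]
On this event the integral over $E$ in $\cI(u)$ contributes $\pi(E)u_r(x)dr$. Since $\cL=A+\pi(E)I$, Lemma \ref{lem:riemann} gives $Y_{t'}=Y_{s'}$. By right continuity, $Y$ is constant from $s$, or from a large jump, until the next large jump.

At a large jump $r$, let $s'\uparrow r$ in $u_r=S_{s',r}u_{s'}$. This yields $u_r=Q_ru_{r-}$, so $Y$ does not jump at $r$. The large jumps do not accumulate and $Y_s=0$. Hence $Y=0$.
\end{proof}

\subsection{Uniqueness (end of the proof of Theorem \ref{thm:main})}\label{s:unique}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
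Let $v$ be a classical solution with initial value zero, extended by zero to earlier times. Let $\tau_0=0$, and let $\tau_1<\tau_2<\dots$ be the times of the large jumps. Assume that $v=0$ on $[0,\tau_j]$. Then $\tilde v=v\mathbf 1_{[0,\tau_{j+1})}$ satisfies $\tilde v_t(x)=\cI_t(\tilde v)$ for all $t$.

Let $\tau=R\wedge\inf\{t:|\tilde v_t|_2>R\}$. As $\|\tilde Q\|\le2$, we have $|\tilde v_\tau|_0\le2R$. By It\^o's product rule, \eqref{eq:Gamma} and \eqref{eq:Gamma2},
\[
e^{-\lambda t}\tilde v_t(x)\otimes\tilde v_t(y)-\int_0^te^{-\lambda r}(A^{(2)}-\lambda)(\tilde v_r\otimes\tilde v_r)(x,y)dr
\]
is a local martingale. It is bounded up to time $\tau$. Taking expectations gives $F=(A^{(2)}-\lambda)G$, where
\[
F=\bE\big[e^{-\lambda\tau}\tilde v_\tau\otimes\tilde v_\tau\big],\qquad G=\bE\int_0^\tau e^{-\lambda r}\tilde v_r\otimes\tilde v_r\,dr .
\]
Here $F$ is continuous and $G$ is of class $C^2$, so $G\in\operatorname{Dom}A^{(2)}$. For large $\lambda$ we therefore have $G=-\int_0^\infty e^{-\lambda t}P_t^{(2)}F\,dt$.

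If $S'$ is an independent copy of $\tilde S_{0,t}$, then $P_t^{(2)}F=\bE[e^{-\lambda\tau}S'\tilde v_\tau\otimes S'\tilde v_\tau]$. Its trace at $(x,x)$ is non-negative. Thus $\tr G(x,x)\le0$ for all $x$, which forces $\tilde v=0$ on $[0,\tau)$. Letting $R\to\infty$, we get $v=0$ on $[0,\tau_{j+1})$. At $\tau_{j+1}$ a linear operator is applied to zero, so $v$ vanishes there too. Induction on $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
This is the Yamada--Watanabe argument; see \cite{Ku14}. By construction, the increments of $w$ and $p$ on $(s,t]$ are $\cF_{s,t}$-measurable.

Conversely, let $u=S_{s,\cdot}f$, and construct a copy $u'$ that is conditionally independent of $u$ given $(w,p)$. The past of $(u,w,p)$ is independent of the future increments of $(w,p)$. Hence so is the past of $(u,u',w,p)$. Thus $u$ and $u'$ are classical solutions for one filtration, and $u=u'$ by (2). It follows that $u_t$ is a function of $(w,p)$. Together with the increments on $(s,t]$, it is independent of all other increments. So it is a function of the former alone.

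Two evolutions with the same coefficients can be coupled in the same way, and they then coincide by (2).
\end{proof}

\subsection{The maximum principle (Proof of Theorem \ref{thm:converse})}\label{s:max}

\begin{proof}[Proof of (1)]
Assumption \ref{asm} implies that
\begin{equation}\label{eq:pmp}
\cL B(x)\ge\tfrac12a^{1;ij}\nabla_{ij}B(x)+\int_DQB(x)\pi(dQ)\qquad\text{if }B\in C^2,\ B\ge0,\ B(x)=0 .
\end{equation}
Let $\psi(z)=\max(-z,0)^3$, so that $z\psi'=3\psi$ and $z\psi''=2\psi'$. Write $\kappa=Q1(x)$, which lies in $[0,2]$ for $Q\in D$.

Let $v$ be a classical solution and $\Psi=\psi(v_t)$. By It\^o's formula, the drift of $\psi(v_t(x))$ between large jumps is
\[
\mathfrak D=\psi'\cL v+\tfrac12\psi''\sum_\varrho(\cN^\varrho v)^2+\int_D\big[\psi(Qv)+2\psi-\psi'Qv\big]\pi(dQ).
\]
Here all functions are evaluated at $x$, and $\psi,\psi',\psi''$ without an argument are evaluated at $v_t(x)$.

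By convexity, $B(y)=\Psi(y)-\psi'v_t(y)+2\psi$ is non-negative. It vanishes at $x$, where its Hessian is $\psi''\nabla v\otimes\nabla v$. Insert $B$ in \eqref{eq:pmp}, use $\cL1=c$, and apply Jensen's inequality $\psi(Qv)\le\kappa^2Q\Psi$. This gives
\[
\mathfrak D\le\cL\Psi+2\upsilon^\varrho\sigma^{i\varrho}\nabla_i\Psi+(2c+3|\upsilon|^2)\Psi+\int_D\big[(\kappa^2-1)Q\Psi-2(\kappa-1)\Psi\big]\pi(dQ)=:\hat\cL\Psi(x).
\]
The last integrand equals
\[
(\kappa^2-1)(Q\Psi-\kappa\Psi)+(\kappa-1)^2(\kappa+2)\Psi .
\]
So $G\mapsto\hat\cL G(x)$ is a non-random continuous linear functional on $C^2$.

Suppose that $G\in C^2$ attains a non-negative maximum at $x$, and let $B=G(x)-G$. Then $QG(x)-\kappa G(x)=-QB(x)$. By \eqref{eq:pmp},
\begin{equation}\label{eq:pmp2}
\hat\cL G(x)\le N_1G(x)-\int_D\kappa^2QB(x)\pi(dQ)\le N_1G(x),
\end{equation}
where $N_1$ does not depend on $x$ or $G$.

Let $\tau_0$ be the initial time or the time of a large jump, and assume that $v_{\tau_0}\ge0$. Let $\tau_1$ be the time of the next large jump. For $\lambda>N_1$ and $R>0$, set
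\[
\tau=\tau_1\wedge(\tau_0+R)\wedge\inf\{t\ge\tau_0:|v_t|_2>R\},\qquad G=\bE\int_{\tau_0}^\tau e^{-\lambda t}\psi(v_t)dt\in C^2 .
\]
Apply It\^o's formula to $e^{-\lambda t}\psi(v_t(x))$ on $[\tau_0,\tau]$, with the jump at $\tau_1$ omitted. This process is non-negative and starts at zero. Its local martingale part is therefore bounded below, and has non-positive mean. Hence $(\hat\cL-\lambda)G(x)\ge0$ for all $x$.

At a maximum point of $G$, \eqref{eq:pmp2} now gives $G=0$. Letting $R\to\infty$, we get $v\ge0$ on $[\tau_0,\tau_1)$. The jump at $\tau_1$ preserves the sign, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of (2)]
By (1) and the argument of Section \ref{s:unique}, the solution with initial value $f\in C^\infty$ is an adapted function of the noise. Shifting the noise gives a solution $u^{s,f}$ that starts at time $s$.

Let $\mathcal D\subset C^\infty$ be a countable vector space over the rationals that contains $1$ and is dense in $C^0$. By (1), $f\mapsto u_t^{s,f}$ is a.s.\ linear and order-preserving on $\mathcal D$. Hence $|u_t^{s,f}|\le|f|_0u_t^{s,1}$, and the map extends to some $S_{s,t}\in\cK$. These operators have stationary independent increments.

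Let $v$ be any classical solution on $[s,\infty)$. Choose a $\mathcal D$-valued measurable function $\phi$ of $v_s$ with $|v_s-\phi|_0\le\eps$. Then $S_{s,t}\phi$ is a classical solution, and (1) gives $|v_t-S_{s,t}\phi|\le\eps S_{s,t}1$. Thus $v_t=S_{s,t}v_s$. Taking $v=u^{r,f}$ proves \eqref{eq:flow} and shows that $S$ is classical.
\end{proof}

\subsection{The smooth local case (Proof of Corollary \ref{cor:smooth})}

\begin{proof}
Assume (1). Each $S_{s,\cdot}$ is continuous, so Lemma \ref{lem:jumps} (1) gives $Q_r=I$ for all $r$. Hence $\pi=0$, $\tilde S=S$ has all moments, and $\cL=A$. The $o(t)$ condition gives $\nu^2=0$. By Theorem \ref{thm:main}, $S$ solves \eqref{eq:SPDE} with $a\ge a^1$. It remains to prove that the coefficients are smooth.

Fix $x_0\in M$ and $k\ge2$. Choose smooth functions $f_l$ whose $2$-jets at $x_0$ form a basis, and let $g_l$ be given by Lemma \ref{lem:average}. For small $\eps$, the $2$-jets of the $g_l$ form a basis at each point near $x_0$. By continuity of paths, $|u_\tau-f_l|_k\le\eps$, so $Ag_l\in C^k$. Solving for the coefficients of the differential operator $A$ by Cramer's rule, we see that they are of class $C^{k-2}$ near $x_0$. Thus $a,b,c$ are smooth.

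By \eqref{eq:Gamma} and \eqref{eq:Gamma2}, $A^{(2)}$ is a second-order differential operator on $M^2$. The same argument shows that its coefficients are smooth. Hence $\cN^\varrho f(x)\cN^\varrho f(y)$ is smooth in $(x,y)$ for smooth $f$. An $\ell_2$-valued function with a smooth Gram kernel is smooth, because its difference quotients are Cauchy. So $\upsilon$ and $\sigma$ are smooth.

Assume (2). Embed $M$ in some $\bR^n$. On restrictions to $M$ of functions on $\bR^n$, the operators in \eqref{eq:SPDE} are Euclidean differential operators with smooth coefficients defined on $M$. Extend these coefficients by the nearest-point projection. Then multiply the second-order ones by $\chi^2$ and the others by $\chi$, where $\chi$ is a cut-off equal to one on $M$.

The extended coefficients are bounded with all their derivatives, and the inequality $a\ge a^1$ is preserved. Under these conditions, \cite[Theorem 2.1]{GGK15} provides, for each initial value in $C_c^\infty(\bR^n)$, a solution that is continuous in $W_2^k(\bR^n)$ for every $k$. Its restriction to $M$ solves \eqref{eq:SPDE} and is continuous in $C^\infty$. By Theorem \ref{thm:converse}, the solution operators form a positive evolution.

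Finally, take expectations in \eqref{eq:SPDE} stopped at the time $\tau$ of Lemma \ref{lem:average}, with $k=2$. This gives $\cL g=Ag$ for a dense set of $g\in C^2$. By Proposition \ref{prop:gen}, $A=\cL$ on $C^2$, and the $o(t)$ condition follows.
\end{proof}

\subsection{Trajectories with one derivative (Proof of Theorem \ref{thm:C1})}\label{s:C1}

We use Tsirelson's criterion \cite[Section 5 and Theorem 6c1]{Ts04}. Given a finite partition of time, resample the evolution on each interval independently with probability $\eps$. A square-integrable function $F$ of the evolution then becomes a variable $F'$. Call $F$ \emph{stable} if $\bE|F-F'|^2\to0$ as $\eps\to0$, uniformly over partitions. The stable variables are those measurable with respect to a certain shift-invariant sigma-algebra. If this is the whole sigma-algebra of the evolution, then the conclusion of Theorem \ref{thm:C1} holds.

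\begin{proof}[Proof of Theorem \ref{thm:C1}]
It suffices to show that $S_{0,T}f(x)$ is stable for smooth $f$. Here $P_t=\bE S_{0,t}$. Apply Lemma \ref{lem:average} with $k=1$ to the components of a smooth embedding of $M$. This gives a $C^1$ embedding $(g_1,\dots,g_L)$ with all $g_l\in\operatorname{Dom}A$.

Fix a partition $0=t_0<\dots<t_n=T$. Let $S_k=S_{t_{k-1},t_k}$ and $\bar P_k=\bE S_k$, and set
\[
\Phi_k(v)=\bE|S_{t_k,T}v(x)|^2,\qquad \Theta_k(v)=\bE\Phi_k\big((S_k-\bar P_k)v\big).
\]
Two applications of Jensen's inequality give
\[
\Theta_k(v)\le P_{T-t_k}\big[\bar P_k(v^2)-(\bar P_kv)^2\big](x).
\]
If $|v|_1\le R$, then $|v(y)-v(y')|^2\le NR^2\sum_l|g_l(y)-g_l(y')|^2$. So the variance in brackets is at most
\[
NR^2\sum_l\big[\bar P_k(g_l^2)-(\bar P_kg_l)^2\big]\le NR^2\sum_l\big[\bar P_k(g_l^2)-g_l^2+2(t_k-t_{k-1})|g_l|_0|Ag_l|_0\big].
\]
After we apply $P_{T-t_k}$, the sum over $k$ telescopes. Hence $\sum_k\sup_{|v|_1\le R}\Theta_k(v)\le NR^2$, with $N$ independent of the partition.

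Let $u_k=S_{0,t_k}f$, let $u_k'$ be its resampled version, and let $d_k=u_k-u'_k$. The quadratic form $\Phi_k$ satisfies $\Phi_k(\bar P_kv)\le\bE\Phi_k(S_kv)=\Phi_{k-1}(v)$. Hence, given the first $k-1$ steps, the conditional mean of $\Phi_k(d_k)$ is at most
\[
\Phi_{k-1}(d_{k-1})+\eps\big[\Theta_k(u_{k-1})+\Theta_k(u'_{k-1})\big].
\]
Stop at the first $k$ with $|u_k|_1\vee|u'_k|_1>R$. Since $\Phi_n(v)=v(x)^2$ and $|d_n|_0\le2|f|_0$, we obtain
\[
\bE|d_n(x)|^2\le N\eps R^2+8|f|_0^2\,\bP\Big(\sup_{t\le T}|S_{0,t}f|_1>R\Big).
\]
Let $\eps\to0$ and then $R\to\infty$.
\end{proof}

\section{Appendix}\label{s:app}

\subsection{Jumps of a positive evolution}

In this subsection and the next, $S$ is a positive evolution such that each $S_{s,\cdot}$ is \cadlag{} in $\cK$. The operators need not be invertible, so the jumps cannot be read off the single path $S_{0,\cdot}$.

\begin{lemma}\label{lem:jumps}
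Almost surely, the following hold for all $r$.
\begin{enumerate}
\item $S_{s,t}\to I$ as dyadic $s\le t$ tend to $r$, both being smaller than $r$ or both being at least $r$.
\item If $r>0$, then $S_{s,t}$ has a limit $Q_r$ in $\cK$ as $s,t\to r$ with $s$ dyadic and $s<r\le t$.
\end{enumerate}
The points $(r,Q_r)$ with $Q_r\ne I$ form a Poisson measure $p$, whose restriction to $(s,t]$ is $\cF_{s,t}$-measurable. Its intensity is $\pi(dQ)dt$, where $\pi$ is finite outside each neighborhood of $I$.
\end{lemma}

\begin{proof}
Positivity replaces invertibility through the implication
\begin{equation}\label{eq:cancel}
Q'e\ge e/2\quad\Longrightarrow\quad\|Q\|\le2\|QQ'\|\quad\text{and}\quad|Qf-QQ'f|_0\le2\|QQ'\|\,|f-Q'f|_0 .
\end{equation}
Thus for each neighborhood $U$ of $I$ there is a neighborhood $U'$ such that $Q',QQ'\in U'$ implies $Q\in U$.

Call an interval $[s,t]$ with dyadic endpoints \emph{bad} if $S_{s,t}\notin U$. Let $\beta(T)$ be the probability that $[0,T]$ contains a bad interval. Then
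\[
\beta(T)\le\bP(S_{0,t}\notin U'\text{ for some }t\le T)<1
\]
for small dyadic $T$. By independence, $(1-\beta(h))^{T/h}\ge1-\beta(T)$, so $\beta(h)\le Nh$.

The probability that $[0,h]$ contains two non-overlapping bad intervals is at most $\beta(h)^2$. To see this, restrict the endpoints to a finite grid, condition on the first right endpoint of a bad interval, and refine the grid. Now apply the Borel--Cantelli lemma to the windows $[kh,(k+2)h]$. We find that a.s., for each $T$ and each $U$ in a countable base, no sufficiently short subinterval of $[0,T]$ contains two non-overlapping bad intervals. This proves (1), the case $s=r$ being covered by right continuity.

Fix $r>0$. By (1), there is a dyadic $s_1<r$ with $S_{s_1,s}e\ge e/2$ for all dyadic $s\in[s_1,r)$. For dyadic $s_1\le s_0\le s<r$ and for $t\ge r$, \eqref{eq:cancel} bounds $\|S_{s,t}\|$ and gives
\[
|S_{s,t}f-S_{s_0,t}f|_0\le2\|S_{s_1,t}\|\,|f-S_{s_0,s}f|_0 .
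\]
By (1) and the right continuity of $S_{s_0,\cdot}$, the family $S_{s,t}f$ is Cauchy as $s,t\to r$. This proves (2).

If $U$ is closed and $Q_r\notin U$, then $r$ lies in arbitrarily short bad intervals. Such times therefore do not accumulate. The formula $Q_r=\lim_{s\uparrow r}S_{s,r}$ gives the stated measurability. It also shows that $Q_r=I$ a.s.\ for fixed $r$, and that $p$ is stationary under dyadic shifts. A marked point process with independent increments in time and no fixed atoms is Poisson \cite[Theorem 12.10]{Ka02}. Stationarity and the absence of accumulation give the claims about the intensity.
\end{proof}

\subsection{Moment estimates}

The next proof adapts the standard argument for L\'evy processes with bounded jumps.

\begin{lemma}\label{lem:moments}
The killed evolution $\tilde S$ satisfies \eqref{eq:moments}.
\end{lemma}

\begin{proof}
Let $Y_k$ equal $S_{kh,(k+1)h}$ if the norm of this operator is at most $3$, and zero otherwise. Set $m_h=\max_{0\le k\le T/h}\|Y_{k-1}\cdots Y_0\|$.

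Cut the sequence $Y_0,Y_1,\dots$ into consecutive pieces, ending a piece as soon as the norm of its product exceeds $2$. A completed piece has norm at most $6$. Given the earlier pieces, the next one is completed within time $T$ with probability at most $\delta=\bP(\sup_{t\le T}\|S_{0,t}\|>2)$. Hence
\[
\bP(m_h>2\cdot6^j)\le\delta^{j+1},\qquad j\ge0 .
\]
Choose a dyadic $T$ so small that $6^n\delta<1$. Then $\sup_h\bE m_h^n<\infty$.

Let $t\le T$ be dyadic, and suppose that $(0,t]$ contains no large jump. Then for small $h$, all grid increments in $[0,t]$ have norm at most $3$. Indeed, otherwise a subsequence of offending intervals would shrink to a point $r$. By Lemma \ref{lem:jumps}, their increments would have $I$ or $Q_r$ as a limit point, and both have norm at most $2$.

It follows that $\sup_{t\le T}\|\tilde S_{0,t}\|\le\liminf_{h\to0}m_h$, and Fatou's lemma gives the claim for this $T$. Independence and submultiplicativity of the norm extend it to all $T$.
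\end{proof}

\subsection{Positive operators and cones}

\begin{lemma}[Korovkin-type inequality]\label{lem:korovkin}
There are a compact set $\cG\subset C^2$ and a constant $N_0$ such that for all $P\in\cK$ and $f\in C^2$,
\[
|Pf-f|_0\le N_0|f|_2\sup_{g\in\cG}|Pg-g|_0 .
\]
\end{lemma}

\begin{proof}
Let $\cG$ consist of the functions $v$, $\eta_i\theta^i(x,\cdot)v$ and $\gamma(x,\cdot)e$, where $x\in M$, $|v|\le1$ and $|\eta|\le1$. Then $f-R_xf$ is a combination of at most $1+\dim M$ elements of $\cG$, with coefficients bounded by $N|f|_2$. By \eqref{eq:taylor} and positivity,
\[
|PR_xf(x)|\le N|f|_2\,|P(\gamma(x,\cdot)e)(x)| .
\]
Both $R_xf$ and $\gamma(x,\cdot)$ vanish at $x$, so we may replace $P$ by $P-I$ on both sides.
\end{proof}

\begin{lemma}[cf.\ \cite{Co65}]\label{lem:courrege}
Let $\Lambda$ be an order-preserving linear functional on the real $C^2$ functions $\phi$ with $\phi(x)=0$ and $\nabla\phi(x)=0$. Then
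\[
\Lambda\phi=\tfrac12a^{ij}\nabla_{ij}\phi(x)+\int_{M\setminus\{x\}}\phi\,d\nu
\]
for a unique non-negative definite $a$ and a unique measure $\nu$ that integrates $\gamma(x,\cdot)$.
\end{lemma}

\begin{proof}
On functions vanishing near $x$, $\Lambda$ is given by a unique Radon measure $\nu$. Using cut-offs and monotone convergence, we get $\int\phi\,d\nu\le\Lambda\phi$ for $\phi\ge0$. So $\Lambda'\phi=\Lambda\phi-\int\phi\,d\nu$ is order-preserving, and it depends only on the germ of $\phi$ at $x$. If $\nabla^2\phi(x)=0$, then for each $\eps>0$ we have $|\phi|\le\eps\gamma(x,\cdot)$ near $x$, whence $\Lambda'\phi=0$. Thus $\Lambda'$ is a positive linear function of the Hessian at $x$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $V_+$ be indecomposable. If each exposed point of $\Xi=\{\xi\in V_+^*:\xi e=1\}$ is a left eigenvector of a matrix, then that matrix is scalar.
\end{lemma}

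\begin{proof}
Let $F_1,\dots,F_n$ be its real left eigenspaces. By Straszewicz's theorem \cite[Theorem 18.6]{Ro70}, the exposed points of $\Xi$ are dense among its extreme points. So all extreme points lie in the closed set $\bigcup_jF_j$. They generate $V_+^*$ and span $V^*$. Hence $V^*=\bigoplus_jF_j$ and $V_+^*=\sum_j(V_+^*\cap F_j)$. By duality, $V_+$ splits in the same way, so $n=1$.
\end{proof}

\end{document}
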